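\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal degree bounds for the dimension\\ of geometrically continuous splines}
\author{Claude}
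\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known dimension formula for $G^1$ splines on a surface glued from rectangles and
triangles by rational data assumes the degree $k\ge\max(2d_1+3,d_2+4)$, where
$d_1\le d_2$ are the syzygy degrees of an edge. We add one term to the formula, the
number of resonant components of the edge graph, and prove it for $k\ge d_2+3$ unless
some edge is degenerate in an explicit sense. No edge is degenerate if
$k\ge\min(2d_1+3,d_1+d_2+2)$. The resulting degree bounds, with and without the new
term, are optimal for every pair $(d_1,d_2)$. With degenerate edges, the correction can
be the nullity of an arbitrary matrix. Sharp bounds are also obtained for planar mixed
meshes and for Hahn's symmetric gluing of rectangles.\\

\noindent{\bf Keywords.} Geometric continuity, Spline dimension, Syzygies, Vertex enclosure.
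\end{abstract}

\section{Introduction}

Geometric continuity allows one to assemble smooth surfaces of any topology from
polynomial patches, and it is now a standard tool in design and in isogeometric analysis.
Once the gluing data along the edges is fixed, the $G^1$ splines of degree $\le k$ on a
polygonal surface $\cM$ form a linear space $S^1_k(\cM)$. Applications call for low
degrees, so it matters how far down the dimension of this space is known.

Suppose that $\cM$ is glued by rational data from $N_\Box$ rectangles and $N_\Delta$
triangles. Let it have $N_0$ vertices, $N_0^+$ of them crossing, and $N_1$ edges,
$N_1^\partial$ of them on the boundary. Vidunas \cite[Theorem 5.12]{V} proved that
$\dim S^1_k(\cM)$ equals
\begin{equation}\label{eq:D}
\begin{split}
D_k(\cM)={}&3N_0+N_0^+-\delta(\cM)+\big(k-\tfrac52\big)N_1^\partial\\
&+(k^2-2k-1)\,N_\Box+\tfrac12(k^2-3k-1)\,N_\Delta
\end{split}
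\end{equation}
if $k\ge\max(2d_1+3,d_2+4)$ on all interior edges. Here $\delta(\cM)$ is the total degree
of the gluing data, and $d_1\le d_2$ are the degrees of the syzygy generators of an edge;
see \S\ref{sec:glue}. The bound ensures that each edge separates the data at its two
vertices. Mourrain, Vidunas and Villamizar \cite{MVV} obtain the formula with this
separation as the hypothesis, and the same hypothesis underlies the version for
macro-patches in \cite{BMV}. The homological framework of \cite{MMVY} gives explicit
formulas for two patches and for symmetric vertex stars.

Planar triangulations show that separation is not necessary. For them the bound is
$k\ge5$, as in Morgan and Scott \cite{MS}. Alfeld, Piper and Schumaker \cite{APS} reached
$k=4$ by a global argument, and Bercovier and Matskewich \cite{BM} treated planar meshes of
bilinear quadrilaterals for $k\ge4$. The formula was recently disproved for triangulations
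in degree $3$ \cite{WD,Potu}.

Our main result, Theorem~\ref{th:main}, determines the dimension below the separation
degree for general gluing data and any topology. It states that
\begin{equation}\label{eq:new}
\dim S^1_k(\cM)=D_k(\cM)+\rho_k(\cM)
\end{equation}
if $k\ge d_2+3$ on all edges and no edge is \emph{degenerate}. The new term counts
\emph{resonant components} of a subgraph of the edge graph. Put
\begin{equation}\label{eq:K}
K=\min(2d_1+3,\;d_1+d_2+2).
\end{equation}
With no hypothesis on degeneracy, \eqref{eq:new} holds for $k\ge\max(K,d_2+3)$, and
$\rho_k=0$ for $k\ge\max(K,d_2+4)$. Theorem~\ref{th:sharp} shows that neither bound can be
lowered, for any pair $(d_1,d_2)$. Thus the gain over \cite{V} in the worst case is one
degree if $d_1=d_2$ or $d_2\ge2d_1$, and no gain is possible for the other pairs. For
moderately curved patches of degree $q$, the bound drops from $2q+3$ to $q+3$
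(Corollary~\ref{cor:curved}).

We also show that the original formula holds for $k\ge4$ on all planar meshes of triangles
and bilinear quadrilaterals, and that it fails for bicubics by an unbounded amount
(\S\ref{sec:planar}). For Hahn's symmetric gluing \cite{Hahn} of rectangles into a sphere,
a disc or a torus, it holds two degrees below the bound of \cite{V} (\S\ref{sec:hahn}).

Section~\ref{sec:glue} recalls the setting. Section~\ref{sec:stress} describes the linear
dependencies between the gluing conditions. This dual viewpoint comes from planar splines
\cite{Bil,Wh}; see \cite{WD2} for a recent use. Section~\ref{sec:dim} proves the dimension
formulas, Section~\ref{sec:eight} constructs the examples for optimality, and
Section~\ref{sec:concl} indicates what remains open.

\section{Gluing data}\label{sec:glue}

Throughout, $\cM$ is a rational $G^1$ polygonal surface in the sense of
\cite[Definitions 3.1, 3.3]{V}, made of rectangles and triangles. Loops and multiple edges
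are allowed. The splines in $S^1_k(\cM)$ have degree $\le k$ on triangles and bidegree
$\le(k,k)$ on rectangles. We always assume $k\ge4$, or $k\ge3$ if there are no triangles.
The \emph{excess} is
\[
\eps_k=\dim S^1_k(\cM)-D_k(\cM).
\]

\subsection{Along an edge}

Let an interior edge $\cE$ join the polygons $\Omega_1,\Omega_2$. Choose coordinates
$(u,v_j)$ in which $\Omega_j$ is the unit square or the standard triangle and the edge is
$v_j=0$. The gluing data is a pair $\beta=b/a$, $\gamma=c/a$, where $a,b,c\in\RR[u]$ have no
common factor, and $a\ne0$, $\gamma<0$ on $[0,1]$. Polynomials $g_1,g_2$ meet with $G^1$
continuity if they agree on the edge and the restrictions $A,B,C$ of
$\partial_{v_1}g_1,\partial_ug_1,\partial_{v_2}g_2$ to it satisfy
\begin{equation}\label{eq:syz}
aA=bB+cC.
\end{equation}
A polynomial solution $Z=(A,B,C)$ is a \emph{syzygy}. We view it as a field of covectors
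along $\cE$.

Put $r_j=1$ if $\Omega_j$ is a rectangle and $r_j=0$ otherwise. Let $\cZ_k=\cZ_k(\cE)$ be
the space of syzygies with $\deg A\le k-1+r_1$, $\deg B\le k-1$ and $\deg C\le k-1+r_2$. Put
$\delta(\cE)=\max(r_1+\deg a,\deg b,r_2+\deg c)$, and let $\delta(\cM)$ be the sum of these
numbers over the interior edges.

\begin{lemma}[{\cite[Lemmas 4.2, 5.4]{V}}]\label{lm:gen}
There are syzygies $Z_j=(A_j,B_j,C_j)$, $j=1,2$, and integers $0\le d_1\le d_2$ with
$d_1+d_2=\delta(\cE)+2-r_1-r_2$, such that
\[
\cZ_k=\{h_1Z_1+h_2Z_2:\ \deg h_j\le k-d_j\}\qquad\text{for all }k\ge0.
\]
The minor $B_1C_2-B_2C_1$ is a non-zero constant multiple of $a$.
\end{lemma}

We call $(d_1,d_2)$ the \emph{type} of $\cE$. We have $d_2\ge1$, and $d_1\ge1$ if a
triangle is involved. Any non-zero element of $\cZ_{d_1}$ can serve as $Z_1$. The generators
form a basis of covectors at each point of the edge.

For a boundary edge, $\cZ_k$ consists of all pairs $(A,B)$ with the same degree bounds. It
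has the generators $Z_1=(1,0)$, $Z_2=(0,1)$ and the type $(1-r_1,1)$. Each degree bound
below holds on the boundary edges as soon as it holds on one interior edge.

\subsection{Around a vertex}\label{sec:vertex}

Every edge has two \emph{ends}, written $e$ and $\bar e$. For an end $e$, let $s$ be the
parameter $u$ or $1-u$ that vanishes at it. Let $\int_eZ=\pm\int_0^1B\,du$ be the integral
of $Z$ over the edge in the direction of increasing $s$.

A vertex $P$ has a tangent plane $T_P$, and an end $e$ at $P$ gives the vector
$\bt_e=\partial_s\in T_P$. Number these ends $e_1,\dots,e_n$ consecutively, modulo $n$ if
$P$ is interior, and write $\bt_i$ for $\bt_{e_i}$. The \emph{corner} $\alpha_i$ of a
polygon between $e_i$ and $e_{i+1}$ corresponds to the sector between $\bt_i$ and
$\bt_{i+1}$. The sectors have angles less than $\pi$ and do not overlap. An end $e_i$ of an
interior edge is \emph{joining} if $\bt_{i-1}$ and $\bt_{i+1}$ are parallel. A vertex is
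\emph{crossing} if all its ends are joining; then it is interior, of valency $4$.

The definition of $\cM$ includes further conditions at crossing vertices. We use their
consequence \cite[Lemma 4.7]{V}: each covector at a crossing vertex $P$ is the differential
of four polynomials, one for each corner, that meet with $G^1$ continuity around $P$.

For $Z=h_1Z_1+h_2Z_2$, let $Z(e)\in T_P^*$ be its value at the end $e$, and put
\[
Z'(e)=\frac{dh_1}{ds}\Big|_{s=0}Z_1(e)+\frac{dh_2}{ds}\Big|_{s=0}Z_2(e).
\]
Let $e,e^*$ bound a corner $\alpha$, and extend $\bt_{e^*}$ to a constant vector field on
its polygon. Evaluate $Z$ on this field, and differentiate with respect to $s$ at $s=0$. The
result is the \emph{twist} of $Z$ at $(e,\alpha)$. If $Z$ is the differential of a spline,
the twist is the mixed derivative at the corner. By the product rule, the twist differs from
$\ip{Z'(e)}{\bt_{e^*}}$ by a linear function of $Z(e)$.

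\section{Dependencies between the gluing conditions}\label{sec:stress}

\subsection{Stresses}

Assume that $k\ge d_2+1$ on all edges. Let $\cV_k$ be the space of families
$Z=(Z_\cE)$, with $Z_\cE\in\cZ_k(\cE)$, that have a common value $Z(P)$ at all ends at each
vertex $P$. For a corner $\alpha_i$ at $P$, let $\theta_{\alpha_i}(Z)$ be the twist at
$(e_i,\alpha_i)$ minus the twist at $(e_{i+1},\alpha_i)$. Then
\begin{equation}\label{eq:theta}
\theta_{\alpha_i}(Z)=\ip{Z'(e_i)}{\bt_{i+1}}-\ip{Z'(e_{i+1})}{\bt_i}+\ip{Z(P)}{\kappa_i},
\end{equation}
where the vector $\kappa_i\in T_P$ is determined by the twists of the generators.

\begin{definition}
A \emph{circulation} assigns numbers $\omega_e=-\omega_{\bar e}$ to the ends, with zero sum
at each vertex. A \emph{stress} of degree $k$ is a circulation $\omega$ together with numbers
$x_\alpha$ at the corners, such that
\begin{equation}\label{eq:stress}
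\sum_{\cE}\omega_e\int_eZ=\sum_\alpha x_\alpha\,\theta_\alpha(Z)
\qquad\text{for all }Z\in\cV_k.
\end{equation}
On the left, $e$ is either end of $\cE$. The space of stresses is denoted by $\cH_k$. At a
given vertex we write $\omega_i,x_i$ for $\omega_{e_i},x_{\alpha_i}$, and we put $x_i=0$ for
the missing corners at a boundary vertex.
\end{definition}

\begin{proposition}\label{pr:excess}
We have $\eps_k=\dim\cH_k-N_0^+$. Each crossing vertex carries a \emph{crossing stress},
which has $\omega=0$, and $x\ne0$ exactly at the four corners of that vertex.
\end{proposition}

\begin{proof}
Consider numbers $f_P$ at the vertices and a family $Z\in\cV_k$, subject to
\begin{equation}\label{eq:system}
\int_eZ=f_Q-f_P\ \text{ for each edge from $P$ to $Q$},\qquad
\theta_\alpha(Z)=0\ \text{ for each corner}.
\end{equation}
The linear dependencies between these $N_1+4N_\Box+3N_\Delta$ equations are the stresses.
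Lemma~\ref{lm:gen} gives
\[
\dim\cV_k=2N_0+\sum_\cE(2k-2-d_1-d_2),\qquad
\sum_\cE(d_1+d_2)=\delta(\cM)+2N_1-4N_\Box .
\]
Hence the solutions of \eqref{eq:system} form a space of dimension
\[
3N_0+(2k-5)N_1-\delta(\cM)-3N_\Delta+\dim\cH_k .
\]

The vertex values and the differential of a spline form a solution. Conversely, a solution
prescribes the two rows of Bernstein--B\'ezier coefficients along each side of each polygon.
The rows of different sides overlap only in the $2\times2$ blocks at the corners. They agree
there, since the value, the differential and the twist agree. So every solution comes from a
spline. There remain $(k-3)^2$ free coefficients in each rectangle and $(k-4)(k-5)/2$ in each
triangle. Adding these and using $2N_1=4N_\Box+3N_\Delta+N_1^\partial$, we get
$\dim S^1_k(\cM)=D_k(\cM)-N_0^++\dim\cH_k$.

At a crossing vertex, write $\bt_3=-\lambda\bt_1$ and $\bt_4=-\mu\bt_2$, and take
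$(x_1,\dots,x_4)=(\lambda\mu,-\mu,1,-\lambda)$. Then $x_i\bt_{i+1}=x_{i-1}\bt_{i-1}$ for all
$i$, so $\sum x_i\theta_{\alpha_i}(Z)=\ip{Z(P)}{\sum x_i\kappa_i}$. The left side vanishes for
the differentials of the local splines of \S\ref{sec:vertex}, and these have arbitrary $Z(P)$.
Therefore $\sum x_i\kappa_i=0$, and $(0,x)$ is a stress.
\end{proof}

\subsection{Tight edges}

Now assume that $k\ge d_2+3$ on all edges, and put $w=u^2(1-u)^2$. For an end $e$ at $P$,
define $\vm_e,\vn_e\in T_P$ by
\[
\ip{Z_j(e)}{\vm_e}=\int_es(1-s)^2Z_j,\qquad
\ip{Z_j(e)}{\vn_e}=\int_e(1+2s)(1-s)^2Z_j\qquad(j=1,2).
\]
Given $Z=h_1Z_1+h_2Z_2\in\cZ_k$, subtract from $h_1,h_2$ their cubic Hermite interpolants at
$0$ and $1$. What remains is $wR$ with $R\in\cZ_{k-4}$. Thus $Z(e)$, $Z'(e)$, $Z(\bar e)$,
$Z'(\bar e)$ and $R$ are independent coordinates on $\cZ_k$, and
\begin{equation}\label{eq:quad}
\begin{split}
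\int_eZ={}&\ip{Z(e)}{\vn_e}+\ip{Z'(e)}{\vm_e}\\
&-\ip{Z(\bar e)}{\vn_{\bar e}}-\ip{Z'(\bar e)}{\vm_{\bar e}}+\int_ewR .
\end{split}
\end{equation}

\begin{definition}
An edge is \emph{tight} in degree $k$ if $\int_ewR=0$ for all $R\in\cZ_{k-4}$. It is
\emph{degenerate} if it is tight and, at one of its ends $e_i$, the vector $\vm_{e_i}$ is a
multiple (possibly zero) of a neighbouring vector $\bt_{i\pm1}$. An edge is \emph{split} if
its generators can be chosen with $B_1=0$. We then always choose them so.
\end{definition}

Boundary edges are split. So are the edges with constant $\gamma$, where $Z_1=(\gamma,0,1)$.

\begin{lemma}\label{lm:tight}
\begin{enumerate}
\item A split edge is tight exactly when $k=d_2+3$. Its vectors $\vm_e$ are positive
multiples of $\bt_e$, so it is never degenerate.
\item An edge that is not split is not tight when $k\ge K$.
\end{enumerate}
\end{lemma}

\begin{proof}
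If $B_1=0$, then $B_2$ has no zero on $[0,1]$ by Lemma~\ref{lm:gen}. For $k=d_2+3$, the space
$\cZ_{k-4}$ contains only multiples of $Z_1$. For larger $k$ it contains $Z_2$, and
$\int_ewZ_2\ne0$. The covector $Z_1(e)$ vanishes on $\vm_e$ and $\bt_e$, while $Z_2(e)$ takes
non-zero values of the same sign on them. This proves (i).

If the edge is not split, then $B_1\ne0$ for any choice of $Z_1$. We have
$\deg B_1\le d_1-1$. If $d_1=d_2$, a constant linear combination of the generators achieves
$\deg B_1\le d_1-2$. In both cases $R=B_1Z_1$ lies in $\cZ_{K-4}$, and
$\int_0^1wB_1^2\,du>0$.
\end{proof}

The test syzygies $wZ_2$ and $wB_1Z_1$ are those of \cite[Lemma 5.9]{V}. For $d_1=d_2\ge2$,
the number $K$ is one less than the bound described as sharp in \cite[Remark 5.11]{V}. In the
example given there, the second generator has $\deg B=d_1-2$.

\begin{lemma}\label{lm:equil}
A circulation $\omega$ and numbers $x_\alpha$ form a stress if and only if $\omega$ vanishes
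on the edges that are not tight, and at each vertex
\begin{align}
\omega_i\,\vm_i&=x_i\bt_{i+1}-x_{i-1}\bt_{i-1}\qquad\text{for all }i,\label{eq:E1}\\
\textstyle\sum_i\omega_i\,\vn_i&=\textstyle\sum_ix_i\kappa_i.\label{eq:E2}
\end{align}
The stresses with $\omega=0$ are spanned by the crossing stresses. Hence $\eps_k$ is at most
the number of independent cycles formed by the tight edges.
\end{lemma}

\begin{proof}
Substitute \eqref{eq:theta} and \eqref{eq:quad} into \eqref{eq:stress}, and compare the
coefficients of the independent coordinates $R$, $Z'(e_i)$ and $Z(P)$.

Let $\omega=0$. By \eqref{eq:E1}, the numbers $x_{i-1},x_i$ vanish if $e_i$ is not joining,
and they have a fixed non-zero ratio or both vanish if it is joining. So $x$ is supported at
the crossing vertices, with one parameter at each.
\end{proof}

\section{Dimension of the spline spaces}\label{sec:dim}

\subsection{Resonant components}

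Assume that $k\ge d_2+3$ on all edges and that no edge is degenerate. Let $\Gamma_k$ be the
graph formed by all vertices of $\cM$ and by the tight interior edges with no joining end.
Call a connected component of $\Gamma_k$ \emph{enclosed} if each end at its vertices either is
joining or belongs to one of its edges. All vertices of an enclosed component are interior.
The enclosed components without edges are the crossing vertices.

At each vertex of an enclosed component, put $\hat x_0=1$. Define $\sigma_i=\sigma_{e_i}$ and
$\hat x_i$ for $i=1,\dots,n$ successively by
\begin{equation}\label{eq:rec}
\sigma_i\,\vm_i=\hat x_i\bt_{i+1}-\hat x_{i-1}\bt_{i-1},
\end{equation}
with $\sigma_i=0$ at the joining ends. At the other ends, the three vectors in \eqref{eq:rec}
are pairwise independent. So the solution is unique, all $\hat x_i$ are non-zero, and
$\sigma_i\ne0$ unless $e_i$ is joining.

\begin{definition}
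An enclosed component with at least one edge is \emph{resonant} if
\begin{itemize}
\item[\it(R1)] $\hat x_n=1$ at each of its vertices;
\item[\it(R2)] $\sum\sigma_i=0$ and $\sum\sigma_i\vn_i=\sum\hat x_i\kappa_i$ at each of its
vertices;
\item[\it(R3)] $\prod(-\sigma_e/\sigma_{\bar e})=1$ along each of its cycles, where $e$ runs
over the initial ends of the edges of the cycle.
\end{itemize}
The number of resonant components is $\rho_k(\cM)$.
\end{definition}

If the edges of the component are split, \eqref{eq:rec} gives
$\hat x_i\det(\bt_i,\bt_{i+1})=-\hat x_{i-1}\det(\bt_{i-1},\bt_i)$. Then {\it(R1)} says that
all valencies are even. This is the parity known from the vertex enclosure problem \cite{Pet}.

\subsection{The dimension formula}

\begin{theorem}\label{th:main}
Suppose that $k\ge d_2+3$ on all edges and that no edge is degenerate in degree $k$. Then
\[
\dim S^1_k(\cM)=D_k(\cM)+\rho_k(\cM).
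\]
In particular, with $K$ as in \eqref{eq:K}, the following holds on every surface $\cM$.
\begin{enumerate}
\item If $k\ge\max(K,d_2+3)$ on all edges, then $\dim S^1_k(\cM)=D_k(\cM)+\rho_k(\cM)$.
\item If $k\ge\max(K,d_2+4)$ on all edges, then $\dim S^1_k(\cM)=D_k(\cM)$.
\end{enumerate}
On split edges, the condition $k\ge K$ can be omitted.
\end{theorem}

\begin{proof}
Let $(\omega,x)$ be a stress. We examine \eqref{eq:E1} at each kind of end $e_i$.
\begin{itemize}
\item If $e_i$ is joining, the right side is a multiple of $\bt_{i+1}$. The edge is not
degenerate, so $\omega_i=0$. Hence $x_{i-1},x_i$ are both zero or both non-zero.
\item If $e_i$ is an end of a boundary edge, the right side has a single term. In the same way
$\omega_i=0$, and $x$ vanishes at the adjacent corner.
\item If $e_i$ belongs to an edge of $\Gamma_k$, the three vectors are pairwise independent.
So $\omega_i,x_{i-1},x_i$ are all zero or all non-zero.
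\item Otherwise $e_i$ is not joining, and its edge either is not tight or is joining at the
other end. Then $\omega_i=0$, and hence $x_{i-1}=x_i=0$.
\end{itemize}
Thus $\omega$ is supported on $\Gamma_k$, the equations of Lemma~\ref{lm:equil} decouple over
the components of $\Gamma_k$, and the stress vanishes on the components that are not enclosed.

On an enclosed component, \eqref{eq:E1} gives $(\omega_i,x_i)=\lambda_P(\sigma_i,\hat x_i)$ at
each vertex $P$, for some number $\lambda_P$. On an edge from $P$ to $Q$, the condition
$\omega_e=-\omega_{\bar e}$ reads $\lambda_P\sigma_e=-\lambda_Q\sigma_{\bar e}$. These equations
have a non-zero solution exactly when {\it(R3)} holds. The solution is then unique up to a
factor, and all $\lambda_P$ are non-zero. It defines a stress exactly when $x$ closes up around
each vertex, $\omega$ is a circulation, and \eqref{eq:E2} holds. These are the conditions
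{\it(R1)} and {\it(R2)}.

So each resonant component contributes one dimension to $\cH_k$, as does each crossing vertex,
and there are no other contributions. Proposition~\ref{pr:excess} gives $\eps_k=\rho_k$. The
remaining claims follow from Lemma~\ref{lm:tight}: in (i) all tight edges are split, and in
(ii) there are no tight edges.
\end{proof}

By Lemma~\ref{lm:gen}, part (i) applies if $k\ge\delta(\cE)+4$ on the edges between two
triangles and $k\ge\delta(\cE)+3$ on the other interior edges. Both numbers are one less than
the bounds in terms of $\delta$ that follow from \cite{V}. On most surfaces used in practice,
the new term vanishes.

\begin{corollary}\label{cor:one}
In the setting of Theorem~\ref{th:main}, suppose that the only interior vertices with a joining
end are the crossing ones. Then $\rho_k\le1$. Moreover, $\rho_k=0$ if $\cM$ has a boundary, a
crossing vertex or an edge that is not tight. In the range of part \textup{(i)}, one vertex of
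odd valency also suffices.
\end{corollary}

\begin{proof}
An enclosed component with an edge has no joining ends at its vertices. So it contains all
edges at them, and by connectedness it is the whole edge graph. The last claim follows from
{\it(R1)}.
\end{proof}

\begin{corollary}\label{cor:curved}
Suppose that for each ordered pair of ends $e,e^*$ bounding a corner, some spline of degree
$\le q$ has a positive derivative along the whole edge of $e$, and zero derivative in the
direction $\bt_{e^*}$. Then $\eps_{q+3}=\rho_{q+3}$, and $\eps_k=0$ for $k\ge q+4$.
\end{corollary}

\begin{proof}
The splines for $(e,e^*)$ and $(e^*,e)$ have independent differentials at the vertex, so
$d_2\le q$. Let $R\in\cZ_q$ be the differential of the first one. As $\int_ewR>0$, the edge is
not tight for $k\ge q+4$. If it is tight for $k=q+3$, apply \eqref{eq:quad} to $Z=s(1-s)^2R$.
This gives $\ip{R(e)}{\vm_e}>0=\ip{R(e)}{\bt_{e^*}}$, so the edge is not degenerate.
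\end{proof}

If $\cM$ is smoothly realized in $\RR^2$ or $\RR^3$ by patches of degree $q$ with sufficiently
straight edges, then linear functions of the coordinates are such splines. For edges of type
$(q,q)$, which are typical for planar patches, the bound of \cite{V} is $2q+3$.

\begin{example}
Glue two triangles to a flat torus with one vertex, and let $k=4$. Then $\vm_i=\bt_i/12$,
$\vn_i=\bt_i/2$, $\kappa_i=0$ and $\bt_{i-1}+\bt_{i+1}=\bt_i$. Hence $\hat x_i=(-1)^i$ and
$\sigma_i=12(-1)^i$. The ends of an edge are $e_i$ and $e_{i+3}$, so the graph is resonant. This
explains the value $\dim S^1_4=7=D_4+1$ noted in \cite[Example 5.18]{V}.
\end{example}

\subsection{Planar meshes}\label{sec:planar}

Consider an edge-to-edge partition of a polygonal domain, possibly with holes, into triangles
and strictly convex quadrilaterals. Parametrize them by affine and bilinear maps. Then $C^1$
continuity in the plane defines a rational $G^1$ surface, as in \cite[Example 3.7]{V}. We call
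it a \emph{planar mesh}. For triangulations, the next result is the theorem of \cite{APS}; for
meshes of quadrilaterals, see \cite{BM}.

\begin{theorem}\label{th:planar}
On every planar mesh, $\dim S^1_k(\cM)=D_k(\cM)$ for all $k\ge4$.
\end{theorem}

\begin{proof}
The constant covector fields of the plane lie in $\cZ_1$, so $d_2=1$ on all edges.
Theorem~\ref{th:main} covers $k\ge5$. By Lemma~\ref{lm:equil}, it remains to show that
$\omega=0$ in any stress of degree $4$.

Fix a vertex $P$ and a quadratic polynomial $g$ on the plane. On each edge with an end $e$ at
$P$, put
\[
Z=(1-s)^2\big((1+2s)\,dg(P)+s\,\partial_{\bt_e}dg\big),
\]
and put $Z=0$ on the other edges. This family lies in $\cV_4$. It agrees with $dg$ to first
order at $P$, and it vanishes to second order at the other vertices. Hence all
$\theta_\alpha(Z)$ vanish, and \eqref{eq:stress} gives
$\sum\omega_e\big(\frac12\partial_{\bt_e}g(P)+\frac1{12}\partial^2_{\bt_e}g\big)=0$. Taking $g$
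homogeneous around $P$ and using $\sum\omega_e=0$, we get
\begin{equation}\label{eq:conic}
\sum_e\omega_e\,g(P+\bt_e)=0\qquad\text{for all $g$ of degree }\le2 .
\end{equation}

Let $S$ be the set of neighbours $P+\bt_e$ with $\omega_e\ne0$, and suppose that
$1\le|S|\le5$. Let $Q\in S$. If no line through $Q$ contained three other points of $S$, then
$S\setminus\{Q\}$ could be covered by two lines that avoid $Q$. This contradicts
\eqref{eq:conic}. So each point of $S$ is on a line with at least four points of $S$. Two such
lines would need seven points, hence $S$ is collinear and $|S|\ge4$. The line does not pass
through $P$, so the edges from $P$ to $S$ leave an angle greater than $\pi$ at $P$.

Suppose that $\omega\ne0$, and take a connected component of its support. Let it have $V$
vertices, $E$ edges, and $p$ angles greater than $\pi$. We have shown that $2E\ge6V-2p$. On the
other hand, each of its $E-V+1$ bounded faces has at least three angles less than $\pi$. There
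are $2E$ angles in total, so $2E\ge3(E-V+1)+p$. This gives $E\le3V-p-3$, a contradiction. (The
last count is standard for pseudo-triangulations \cite{RSS}.)
\end{proof}

\begin{example}\label{ex:kites}
We show that $\eps_3$ is unbounded on planar meshes of quadrilaterals. Put $P_{0,m}=0$, and
$P_{j,m}=3^j\exp(\pi im/3)$ for $j\ge1$ and $m\equiv j\pmod2$. The $j$th \emph{ring} consists
of the three convex kites $P_{j-1,m}\,P_{j,m-1}\,P_{j+1,m}\,P_{j,m+1}$. The rings
$1,\dots,L+3$ tile a disc. The mesh has no crossing vertices, and it is invariant under a
dihedral group of order $6$.

Consider the $L$ rings $3,\dots,L+2$. The pairs of kites along their edges are all similar. On
such an edge, $|\gamma|$ is the ratio of the Jacobians of the outer and the inner kite, which is
$9/8$ at one end and $24/5$ at the other. So $\gamma$ is not constant, the type is $(1,1)$, and
$\cZ_3$ consists of the covector fields that are quadratic in $u$.

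Order the ends at each vertex counterclockwise. Let $\omega$ be a combination of the
counterclockwise unit circulations around the kites of these $L$ rings, and let $x$ be supported
on their corners. Take all coefficients invariant under the group. This leaves $4L$ parameters:
in each ring, one for $\omega$ and three for $x$.

The difference $\Phi(Z)$ of the two sides of \eqref{eq:stress} satisfies
$\Phi(\psi^*Z)=\det(\psi)\,\Phi(Z)$ for each symmetry $\psi$. By averaging, $\Phi=0$ as soon as
it vanishes on the fields with $\psi^*Z=\det(\psi)Z$ for all $\psi$. The $L$ rings have $L+2$
orbits of vertices and $L+1$ orbits of edges. On them, such a field is determined by one number
for each vertex orbit, since every vertex lies on a mirror, and by two numbers for each edge
orbit. So we have at most $3L+4$ linear conditions, and $\eps_3\ge L-4$.
\end{example}

\subsection{Gluing with constant $\gamma$}\label{sec:hahn}

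Most constructions in design use a constant $\gamma$. For them we can go one degree lower. We
speak of \emph{polynomial Hahn gluing} if $\gamma=-1$ and $\beta$ is a polynomial on each
interior edge, and at each vertex the vectors $\bt_i$ have equal lengths and equal consecutive
angles in some Euclidean metric. Let $\chi$ be the Euler characteristic of the closed surface
obtained from $\cM$ by attaching a disc to each boundary component.

\begin{theorem}\label{th:hahn}
Suppose that $\gamma$ is constant on each interior edge, and that $k\ge d_2+2$ on all edges.
\begin{enumerate}
\item The excess $\eps_k$ is at most the number of interior vertices of even valency that are
not crossing.
\item Suppose that $\cM$ is a polynomial Hahn gluing of rectangles, and that its edge graph has
no cycles of length less than $4$. Then $\eps_k\le\max(0,-2\chi)$. In particular,
$\dim S^1_k(\cM)=D_k(\cM)$ if $\chi\ge0$.
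\end{enumerate}
\end{theorem}

\begin{proof}
All edges are split, and $k\ge d_1+3$ by our standing assumption on $k$. Test a stress on the
family that equals $s(1-s)^2Z_1$ on one edge and zero elsewhere. This shows that
$x_i\bt_{i+1}-x_{i-1}\bt_{i-1}=z_{e_i}\bt_i$ for some numbers $z_e$. Therefore
\[
x_i\det(\bt_i,\bt_{i+1})=-x_{i-1}\det(\bt_{i-1},\bt_i).
\]
So $x$ vanishes at the boundary vertices and at the vertices of odd valency, and it has at most
one parameter at any other vertex. Testing on $s(1-s)Z_2$ gives
\begin{equation}\label{eq:omz}
\omega_e\int_es(1-s)Z_2=z_e\ip{Z_2(e)}{\bt_e}+z_{\bar e}\ip{Z_2(\bar e)}{\bt_{\bar e}} .
\end{equation}
The integral is non-zero, so $x$ determines $\omega$. The stresses with $x=0$ at all crossing
vertices form a complement to the crossing stresses, of dimension $\eps_k$. Take a generic stress
in this complement, and let $X$ be the set of vertices where it has $x\ne0$. Then
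$\eps_k\le|X|$, which proves (i).

In (ii) we can take $Z_2=(\beta,1,0)$, and \eqref{eq:omz} becomes $\omega_e=6(z_e-z_{\bar e})$.
Interior vertices of valency $4$ are crossing. So the vertices in $X$ have valency at least $6$
and no joining ends, and $z_e\ne0$ at all their ends. Let $Y$ be the set of the other vertices
adjacent to $X$. At $Q\in Y$, we have $\omega_e\ne0$ exactly on the edges that lead to $X$.

Fix $\xi\in T_Q^*$. On each edge at $Q$, take the constant combination of $Z_1,Z_2$ with the value
$\xi$ at $Q$, and multiply it by $(1-s)^2$. Extend this family by zero. As $x=0$ at $Q$, equation
\eqref{eq:stress} gives $\frac13\sum\omega_e\ip{\xi}{\bt_e}=0$. Thus $\sum\omega_e\bt_e=0$ and
$\sum\omega_e=0$ at $Q$. The points $\bt_e$ lie on a circle, so any three of them are affinely
independent. Hence at least four edges lead from $Q$ to $X$.

Suppose that $X\ne\emptyset$, and let $E$ be the number of edges incident to $X$. We have
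$2E\ge6|X|+4|Y|$. In the closed surface, each face of the graph of these edges has at least four
sides, so Euler's inequality gives $E\le2(|X|+|Y|)-2\chi$. Therefore $|X|\le-2\chi$.
\end{proof}

In (ii) we have $d_2=\delta(\cE)=\max(1,\deg\beta)$. So the result covers bicubic splines for
linear gluing data and biquartic splines for quadratic data, where \cite{V} needs the degrees $5$
and $6$. By (i), the dimension $10k^2-30k-4$ for the icosahedron in \cite[Example 5.19]{V} is
valid from $k=4$ rather than $k=6$.

\begin{example}
The bound $d_2+2$ is sharp in (ii) for each $d_2\ge2$. Take the $4\times4$ grid on a torus, direct
the edges from the even to the odd vertices, and put $\beta=u(1-u)^{d_2-1}$. All vertices are
crossing. For $\gamma=-1$, the conditions of \cite[Theorem 2.18]{V} ask for equal values of
$\beta'$ at opposite ends, and this holds here. For $k=d_2+1$, the component $B$ is linear, so
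$\int_eZ=\frac12\ip{Z(e)}{\bt_e}-\frac12\ip{Z(\bar e)}{\bt_{\bar e}}$. The circulation around the
black squares of the checkerboard has $\sum\omega_e\bt_e=0$ at each vertex. Hence $(\omega,0)$ is
a stress, and $\eps_k\ge1$.
\end{example}

\section{The example of eight squares}\label{sec:eight}

One closed surface, with varying gluing data, shows that Theorem~\ref{th:main} is optimal. In this
section all polygons are rectangles.

\subsection{The surface}

Let $\ell_1,\ell_2$ be polynomials of degree $\le1$. The \emph{shear}
$\beta\mapsto\beta+\ell_1+\gamma\ell_2$ transforms the syzygies by
$(A,B,C)\mapsto(A+\ell_1B,B,C-\ell_2B)$. It preserves the type, the polynomials $B_1,B_2$, and
tightness. For any $\ell_1$, we can choose $\ell_2$ so that the new data satisfies
\begin{equation}\label{eq:close}
\beta(0)=\sqrt{1+\gamma(0)^2},\qquad\beta(1)=-\sqrt{1+\gamma(1)^2}.
\end{equation}

Take squares $\Omega_i^+,\Omega_i^-$ for $i\in\mathbb Z/4$, each with its vertices labelled
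cyclically by $j\in\mathbb Z/4$. Glue the side $[j,j+1]$ of $\Omega_i^+$ to the side $[j,j+1]$ of
$\Omega^-_{i+j}$, matching the labels, and call this edge $\cE_{ij}$. We get a closed surface $\cW$
of genus $3$ with four vertices of valency $8$. Around each vertex the signs of the squares
alternate, and $\Omega_0^+,\dots,\Omega_3^+$ occur in cyclic order.

Put the same data $(\beta,\gamma)$, satisfying \eqref{eq:close}, on all edges. The square
$\Omega^+_i$ plays the role of $\Omega_1$, and $u=0$ at the vertex with an odd label. To check the
conditions at a vertex, let $\tan\phi=-\gamma$ there, with $0<\phi<\pi/2$. Draw eight unit vectors,
with the angle $\phi$ for the corners of the $\Omega^+_i$ and $\pi/2-\phi$ for the others. Each
vector $\bt$ and its two neighbours satisfy $\bt^+=\sqrt{1+\gamma^2}\;\bt+\gamma\,\bt^-$, as the
gluing data requires. So $\cW$ is a rational $G^1$ surface without joining ends. A quarter turn of
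the tangent plane takes the end of $\cE_{ij}$ to the end of $\cE_{i+1,j}$.

By a \emph{relation} we mean a linear dependence on $\cZ_k$ between nine functionals: the integral
$\int_0^1B\,du$, and the values of $A,C,A',C'$ at $u=0,1$. Since $\beta\ne0$ at both ends, the
first jets of $(A,C)$ and of $(h_1,h_2)$ there determine each other.

\begin{lemma}\label{lm:eight}
Let $k\ge d_2+1$. Then $\eps_k(\cW)$ is at least the number of independent relations. If some
non-zero relation involves neither $C'(0)$ nor $C'(1)$, then $\eps_k(\cW)\ge2$.
\end{lemma}

\begin{proof}
Apply a relation to $Z\in\cV_k$ on each edge $\cE_{ij}$, multiply by $(-1)^j$, and add up. The
coefficients of the integrals form a circulation, since both signs occur four times at each vertex.
The derivatives $A',C'$ are twists, up to the sign of $du/ds$. The two twists at a corner $\alpha$
get opposite coefficients, so they combine to a multiple of $\theta_\alpha(Z)$. The other terms at a
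vertex $P$ evaluate $Z(P)$ on a vector that is invariant under the half turn, and hence is zero.

So we obtain a stress. It is non-zero for a non-zero relation, because the four values of $A,C$ are
independent when $k\ge d_2+1$. There are no crossing vertices, so the first claim follows.

If $C'$ does not occur, then only the corners of the squares $\Omega_i^+$ are involved, and the same
argument works with the signs $(-1)^{i+j}$. The two stresses are independent: they are non-zero and
equal on $\Omega_0^+$, and non-zero and opposite on $\Omega_1^+$.
\end{proof}

\subsection{The gluing data}

\begin{lemma}\label{lm:build}
Let $1\le d_1\le d_2$. Let $B_1,B_2$ be coprime polynomials with $\deg B_2<\deg B_1=d_1-1$. Let $a,c$
be coprime polynomials with $\deg a\le\deg c=d_1+d_2-1$ and $ac<0$ on $[0,1]$. Then there is gluing
data of type $(d_1,d_2)$ whose generators $(A_j,B_j,C_j)$ satisfy
\[
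B_1C_2-B_2C_1=a,\qquad B_1A_2-B_2A_1=c .
\]
\end{lemma}

\begin{proof}
Solve these equations with $\deg A_1,\deg C_1<\deg B_1$. Then $\deg A_2,\deg C_2\le d_2$. With
$b=A_1C_2-A_2C_1$, both triples $Z_j$ satisfy \eqref{eq:syz}. Any syzygy is $h_1Z_1+h_2Z_2$ with
rational $h_j$. By Cramer's rule, $ah_j$ and $ch_j$ are polynomials, so $h_j$ is a polynomial.
Finally, $ch_1=BA_2-B_2A$ and $ch_2=B_1A-BA_1$ show that $\deg h_j\le k-d_j$ on $\cZ_k$.
\end{proof}

The idea of obstructing separation on an edge by orthogonal polynomials, used in the next proof,
is from \cite[Example 5.7, Remark 5.11]{V}.

\begin{theorem}\label{th:sharp}
For all integers $0\le d_1\le d_2$ with $d_2\ge1$, there is gluing data on $\cW$, of type $(d_1,d_2)$
on every edge, such that
\begin{align*}
\eps_k(\cW)&\ge1\quad\text{for }k=\max(K,d_2+4)-1,\\
\eps_k(\cW)&\ge2\quad\text{for }k=\max(K,d_2+3)-1.
\end{align*}
\end{theorem}

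A surface without joining ends has at most one enclosed component. So the second inequality shows
that the bound in Theorem~\ref{th:main}(i) is optimal, and the first does the same for (ii).

\begin{proof}
Suppose first that $K\le d_2+3$. Take $\beta=u^{d_1+d_2}$ and $\gamma=-(1+u)^{d_1}$, so that
$\delta=d_1+d_2$. The syzygy $(\gamma,0,1)$ lies in $\cZ_{d_1}$ and in no smaller $\cZ_k$. If the
type were $(d_1',d_2')$ with $d_1'<d_1$, then $d_2'>d_1$, and this syzygy would be a non-constant
multiple of the first generator. This is impossible, as its last component is $1$. Hence the type is
$(d_1,d_2)$, and the edge is split. Apply a shear to get \eqref{eq:close}.

The polynomial $h_2$ ranges over a space of dimension $4$ for $k=d_2+3$, and of dimension $3$ for
$k=d_2+2$. So the five functionals $\int_0^1h_2B_2\,du$, $h_2(0)$, $h_2'(0)$, $h_2(1)$, $h_2'(1)$
satisfy at least one and two independent relations, respectively. Lemma~\ref{lm:eight} applies.

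Now suppose that $K\ge d_2+4$. Then $n=d_1-1\ge1$, and both claims concern $k=K-1$. Let $p_j$ be the
orthogonal polynomials for the weight $w$ on $[0,1]$. Consecutive ones are coprime, so we can apply
Lemma~\ref{lm:build} with
\[
B_1=p_n,\qquad B_2=p_{n-1},\qquad a=1,\qquad c=-(1+u)^{d_1+d_2-1}.
\]
Whether $d_1<d_2$ or $d_1=d_2$, we have $k-4-d_1<n$ and $k-4-d_2<n-1$. By orthogonality, the edge is
tight.

We claim that $\vm_e$ and $\bt_e$ are independent. By the symmetry of $w$, it is enough to consider
the end $u=0$. Write
\[
p_n(u)\,p_{n-1}(0)-p_{n-1}(u)\,p_n(0)=u\,r(u),
\]
where $r\ne0$ and $\deg r<n$. In the coordinates $Z_1(e),Z_2(e)$, we have
$\det(\vm_e,\bt_e)=\int_0^1wr\,du$. The polynomial $r$ is orthogonal to $u,\dots,u^{n-1}$. It is not
orthogonal to itself, so it is not orthogonal to $1$. This proves the claim.

In the same coordinates, a shear fixes $\vm_e$ and adds $\ell_1\partial_u$ to $\partial_{v_1}$. By
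the claim, we can choose $\ell_1$ so that $\partial_{v_1}$ is parallel to $\vm_e$ at both ends. Then
choose $\ell_2$ to get \eqref{eq:close}. Now \eqref{eq:quad} is a relation that involves no twists on
the side of $\Omega_2$, and Lemma~\ref{lm:eight} gives $\eps_k\ge2$.
\end{proof}

\subsection{Degenerate edges}

One might hope to absorb the degenerate edges into a further combinatorial term. The same
construction rules this out, however large $k-d_2$ is.

\begin{proposition}\label{pr:univ}
Let $N\ge3$, and let $T$ be a real matrix. There is a closed surface of rectangles with
$\eps_k=\dim\ker T$ for $k=2N+5$, and with $k\ge d_2+N$ on all edges. The mesh, the vectors $\bt_e$,
the types and the set of tight edges depend only on $N$ and on the size of $T$.
\end{proposition}

\begin{proof}
Form a graph $G$ with a root and with a vertex $(i,j)$ for each entry of $T$. Join the vertices of
each row to a directed path, and those of each column to a directed cycle through the root. Add one
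spare edge from each $(i,j)$ to the root.

Impose two conditions on a circulation at each $(i,j)$. The flows on the two column edges must be
equal. The outgoing row flow minus the incoming row flow must be $T_{ij}$ times the column flow, where
absent edges count as zero. The column flows then form an arbitrary vector of $\ker T$, and they
determine the row flows and the spare flows. Write the two conditions as $\sum\omega_e\nu_e=0$, with
vectors $\nu_e$ in a plane. Put $\nu_e=0$ at the root and at all subdivision vertices below.

Embed a subdivision of $G$ in the edge graph of a closed triangulated surface, and cut each triangle
into three quadrilaterals. Choose tangent sectors without joining ends at all vertices, and regard
each $\nu_e$ as a tangent vector. The sectors fix the end values of $\beta$ and $\gamma$. On the edges
outside $G$, interpolate these values linearly. Such edges have $\delta\le2$, so they are not tight.

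On an edge in $G$, let $e$ be the end $u=0$. Use the basis $\partial_u,\partial_{v_1}$ at both ends.
There are unique polynomials $B_1,B_2$ of degree $\le N+2$ with $(B_1,B_2)=(1,0)$ at $u=0,1$ and
\begin{equation}\label{eq:mom}
\int_0^1h\cdot(B_1,B_2)\,du=h(0)\,\nu_e-h(1)\,\nu_{\bar e}\qquad\text{for }\deg h\le N.
\end{equation}
Let $q_j$ be the orthogonal polynomials for the weight $u(1-u)$. We may add any multiples of
$u(1-u)q_{N+2}$ to $B_1$ and of $u(1-u)q_{N+1}$ to $B_2$. Choose the first multiple so that
$\deg B_1=N+4$ and $B_1$ is coprime to $u(1-u)q_{N+1}$. Then choose the second so that $B_2$ is
coprime to $B_1$.

Let $a$ interpolate the end values of $1/\gamma$ linearly. Put $c=1+\lambda u^{2N+8}(1-u)$, with
$\lambda>0$ such that $a,c$ are coprime. Lemma~\ref{lm:build} gives data of type $(N+5,N+5)$, with
$A_2=1$ and $C_2=1/\gamma$ at the ends. A shear makes $A_1=0$ there and gives $\beta$ its prescribed
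end values. Then $Z_1,Z_2$ are dual to our bases.

By \eqref{eq:mom}, the edge is tight in degree $k$, with $\vm=0$ and $\vn=\nu$ at both ends. Now
\eqref{eq:E1} says that $x=0$, and \eqref{eq:E2} is the system $\sum\omega_e\nu_e=0$. Hence
$\cH_k\cong\ker T$.
\end{proof}

\section{Conclusions and open questions}\label{sec:concl}

Theorems~\ref{th:main} and~\ref{th:sharp} determine the range of the dimension formula in terms of the
syzygy degrees. The formula \eqref{eq:D} holds on all surfaces from the degree $\max(K,d_2+4)$, and the
extended formula \eqref{eq:new} holds from $\max(K,d_2+3)$. Neither holds on all surfaces in the
preceding degree. Between $d_2+3$ and $K$, degenerate edges are the only obstruction to
\eqref{eq:new}. With them the dimension is still given by the linear system of Lemma~\ref{lm:equil},
and Proposition~\ref{pr:univ} shows that this system is as general as an arbitrary matrix.

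Our examples for optimality consist of rectangles and have genus $3$. We have not determined the best
bound for each type when the topology is prescribed, or when all polygons are triangles.
Theorems~\ref{th:planar} and~\ref{th:hahn} show that restrictions on the surface can lower it. It would
also be useful to know how small the supports of basis splines can be in degree $d_2+3$, where the
vertices are no longer separated.

\end{document}
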